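\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Kz}{\mathbb K}
\newcommand{\Nz}{\mathbb N}
\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
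\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\Gu}{G^{(0)}}
\newcommand{\tiG}{\tilde G}
\newcommand{\tiGu}{\tilde G^{(0)}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lspan}{span}
\newcommand{\osupp}{\supp^{\circ}}

\begin{document}

\title{On singular ideals of non-Hausdorff groupoids in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how vanishing of the singular ideal in a Steinberg algebra depends on the coefficients. For ample groupoids with amenable isotropy, we show that vanishing over any ring is decided by finite subgroups of the locally finite radicals of the isotropy groups. Consequently, simplicity in characteristic $p$ is equivalent to simplicity in characteristic zero unless one of these radicals has $p$-torsion. For arbitrary ample groupoids, vanishing of the $C^*$-algebraic singular ideal implies vanishing in every characteristic which is not the order of an isotropy element. Without amenability, every set of primes occurs as the set of non-simple characteristics of a groupoid with torsion-free isotropy. The main tool is a rigidity theorem for invariant random subgroups.
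\end{abstract}

\maketitle

\section{Introduction}

Ample groupoids provide common models for Leavitt path algebras, inverse semigroup algebras and algebras of self-similar groups. For a Hausdorff ample groupoid $G$, simplicity of the Steinberg algebra $\Kz G$ does not depend on the field $\Kz$. This is no longer true in the non-Hausdorff setting: the algebra attached to the Grigorchuk group is simple precisely when the characteristic is not $2$ \cite{Nek,CEPSS}. The reason is the singular ideal $J_\Kz$, formed by the functions whose support has empty interior. Steinberg and Szak\'acs proved that $\Kz G$ is simple if and only if $G$ is minimal and effective and $J_\Kz=\{0\}$. They also showed that simplicity in some positive characteristic implies simplicity in characteristic zero, and that simplicity can fail in any prescribed set of prime characteristics \cite[Theorems~A and~C]{StSz}.

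Using Hausdorff covers, Brix, Gonzales, Hume and Li characterised vanishing of the singular ideal $J_R$ over an arbitrary ring $R$ \cite[Theorem~A]{BGHL}. They introduce a condition $(\cS_t)$ for each $t\in\{0,2,3,\dotsc\}$, and prove that $J_R\neq\{0\}$ if and only if $(\cS_t)$ holds for some $t$ in the set $\ord(R)$ of additive orders of non-zero elements of $R$ (infinite order is recorded as $0$). Condition $(\cS_t)$ asks for finitely many open bisections whose intersection pattern gives a degenerate linear system modulo $t$. It ranges over all finite configurations of bisections, and it does not tell us for which $t$ the answer can differ from the answer for $t=0$.

The goal of this paper is to locate the source of this dependence on the coefficients. Our results are as follows.
\begin{itemize}
\item For groupoids with amenable isotropy, we replace each condition $(\cS_t)$ by a condition on permutation modules of finite groups. Only a locally finite normal subgroup of each isotropy group contributes.
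\item We deduce that, for these groupoids, simplicity can depend on the field only through torsion. If the isotropy is amenable and torsion-free, then all the conditions $(\cS_t)$ are equivalent to one topological condition.
\item For all ample groupoids, we show that vanishing of the $C^*$-algebraic singular ideal controls every characteristic apart from the orders of isotropy elements.
\item We show that the first two results fail without amenability, for every prescribed set of primes.
\end{itemize}

Let us state these results precisely. The Hausdorff cover attaches to each unit $x$ a compact, conjugation-invariant set $\cX(x)$ of subgroups of the isotropy group $G_x^x$. We call them \emph{limit subgroups}: they are the sets of limit points of generic nets of units converging to $x$ (see Definition~\ref{def:X}). Let $L_x$ be the \emph{locally finite radical} of $G_x^x$, i.e., its largest locally finite normal subgroup, and put
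\[
\cX_\lf(x)=\{X\in\cX(x): X\subseteq L_x\}.
\]
Write $R_0=\Qz$, and $R_p=\Fz_p$ for a prime $p$. For $p$ zero or prime, we say that $G$ satisfies condition $(\cF_p)$ if there are a unit $x$ and a finite subgroup $\Lambda\subseteq L_x$ such that
\[
\lspan_{R_p}\{1_{g(X\cap\Lambda)}: g\in\Lambda,\ X\in\cX_\lf(x)\}\neq R_p^{\Lambda}.
\]
Equivalently, the $R_p\Lambda$-module $\bigoplus_{X\in\cX_\lf(x)}R_p[\Lambda/(X\cap\Lambda)]$ is not faithful. This holds in particular if $\cX_\lf(x)$ is empty.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be an ample groupoid with amenable isotropy groups.
\begin{enumerate}[label=(\Roman*)]
\item For $p$ zero or prime, $G$ satisfies $(\cS_p)$ if and only if it satisfies $(\cF_p)$.
\item For every ring $R$, we have $J_R\neq\{0\}$ if and only if $G$ satisfies $(\cF_p)$ for some $p\in\ord(R)$ which is zero or prime.
\end{enumerate}
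\end{introtheorem}

In fact, we only need the limit subgroups at each unit to generate an amenable group. This covers all amenable ample groupoids, and also the ample groupoids satisfying the finiteness condition of \cite[Theorem~C]{BGHL}. No countability assumption is made.

\begin{introcor}[see Corollary~\ref{cor:main}]\label{cor:B}
Let $G$ be an ample groupoid with amenable isotropy groups and let $\Kz$ be a field of characteristic $p>0$.
\begin{enumerate}[label=(\Roman*)]
\item If no $L_x$ has an element of order $p$, then $J_\Kz=\{0\}$ if and only if $J_\Cz=\{0\}$. In particular, $\Kz G$ is simple if and only if $\Cz G$ is simple.
\item If every $L_x$ is a $p$-group, then $J_\Kz=\{0\}$ if and only if all compact open subsets of $G$ are regular open. If every $L_x$ is trivial, then the same condition characterises vanishing of $J_R$ for every non-zero ring $R$.
\end{enumerate}
\end{introcor}

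Part (II) gives a converse to the sufficient condition of \cite{CEPSS} (see also \cite[Lemma~4.18]{BGHL}). Our next result needs no amenability. Here $J$ is the singular ideal of $C^*_r(G)$.

\begin{introtheorem}[see Theorem~\ref{thm:cstar}]\label{thm:C}
Let $G$ be an ample groupoid with $J=\{0\}$, and let $\Kz$ be a field whose characteristic is not the order of an element of an isotropy group. Then $J_\Kz=\{0\}$. If, in addition, $G$ is minimal and effective, then $\Kz G$ is simple.
\end{introtheorem}

The following shows that amenability cannot be dropped from Theorem~\ref{thm:A} or Corollary~\ref{cor:B}, and that $J$ cannot be replaced by $J_\Cz$ in Theorem~\ref{thm:C}. It strengthens the groupoid statement in \cite[Theorem~C(2)]{StSz}.

\begin{introtheorem}[see Theorem~\ref{thm:sharp}]\label{thm:D}
For every set $\cP$ of primes, there is a second countable, minimal, effective ample groupoid $G$ with torsion-free isotropy groups such that $\Kz G$ is simple if and only if the characteristic of $\Kz$ is not in $\cP$.
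\end{introtheorem}

Theorems~\ref{thm:A} and~\ref{thm:C} rest on a statement about arbitrary groups.

\begin{introtheorem}[see Theorem~\ref{thm:thin}]\label{thm:E}
Let $\mu$ be an invariant random subgroup of a group $\Gamma$. Suppose that, for every finitely generated subgroup $H$, the probability of containing $H$ is at most $1/|H|$. Then $\mu$ is supported on subgroups of the locally finite radical of $\Gamma$.
\end{introtheorem}

This is in the spirit of the theorem that amenable invariant random subgroups lie in the amenable radical \cite{BDL}, but the proof is different. The bound on probabilities forces a random subgroup to be almost normalised by generic conjugates of its elements, and we show that this is impossible in a just infinite quotient. To apply Theorem~\ref{thm:E} over an arbitrary field, we count dimensions along F{\o}lner sets, as in \cite{Elek}. This gives a submodular function on the space of limit subgroups, from which the greedy algorithm of \cite{Edm} produces a measure.

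Let us comment on the closest earlier work. The sets $\cX(x)$, and the reformulation of $(\cS_t)$ by linear equations on isotropy groups, are due to Hume \cite[Theorem~F and the remarks following it]{Hum25}; see also \cite{GH}. He also proved that these equations have a non-zero solution in characteristic zero whenever $\{x\}\notin\cX(x)$ and $G_x^x$ is a direct limit of torsion-free virtually solvable groups \cite[Theorem~J]{Hum25}. Corollary~\ref{cor:B}(II) extends this to all amenable groups with trivial locally finite radical. For $J$, the case of torsion-free isotropy is treated in \cite{NS}. The recent preprint \cite{Hum26} studies $J$ for amenable isotropy by disintegrating the canonical trace over the limit subgroups, and our use of measures is related to this idea. The criterion stated there involves only finite limit subgroups and the torsion FC-centre. Example~\ref{ex:lamp} shows that infinite limit subgroups cannot be discarded, and we do not use results from \cite{Hum26}. We do not address the density problem in \cite[Questions~4.11(III)]{BGHL}.

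The paper is organised as follows. In \S~\ref{s:pre} we reduce vanishing of $J_R$ to isotropy groups. Theorem~\ref{thm:E} is proved in \S~\ref{s:thin}, Theorem~\ref{thm:A} and Corollary~\ref{cor:B} in \S~\ref{s:amen}, and Theorem~\ref{thm:C} in \S~\ref{s:cstar}. The examples, including those for Theorem~\ref{thm:D}, are in \S~\ref{s:ex}.

\section{Preliminaries}\label{s:pre}

Throughout, $G$ is an ample groupoid, not necessarily Hausdorff, with locally compact Hausdorff unit space $\Gu$. For a function $f$ on $G$, we put $\osupp(f)=\{g:f(g)\neq0\}$. By \cite[Lemma~4.1]{BGHL}, an element $f$ of $RG$ or $C^*_r(G)$ is singular if and only if $s(\osupp(f))$ has empty interior.

\subsection{Hausdorff covers and limit subgroups}

We use the following facts from \cite[\S~3]{BGHL} about Timmermann's Hausdorff cover $\tiG$ \cite{Tim}. It is a Hausdorff ample groupoid whose elements are closed subsets of $G$, and $\iota\colon G\to\tiG$, $g\mapsto\{g\}$, has dense image. Every unit $X$ of $\tiG$ is a subgroup of an isotropy group $G_x^x$, and the map $\pi\colon X\mapsto x$ is continuous and proper. The arrows with source $X$ are the cosets $gX$ with $g\in G_x$, and $gX$ has range $gXg^{-1}$.

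For compact open $U\subseteq G$, the set $\tilde U$ of elements of $\tiG$ meeting $U$ is compact open, and it is a bisection if $U$ is. By definition of the Fell topology, the sets $(\tilde U_1\cap\dotsb\cap\tilde U_n)\setminus\tilde V$, with $U_i$ and $V$ compact open, form a basis. Every $f\in RG$ defines $\tilde f\in R\tiG$ by
\[
\tilde f(gX)=\sum_{h\in gX}f(h).
\]
For $R=\Cz$, the map $f\mapsto\tilde f$ extends to an embedding $C^*_r(G)\to C^*_r(\tiG)$ with $\tilde f\circ\iota=f$.

\begin{definition}\label{def:X}
Let $E$ be the set of $X\in\tiGu$ such that $\iota^{-1}(\cU)$ has non-empty interior for every neighbourhood $\cU$ of $X$. For $x\in\Gu$, put $\cX(x)=E\cap\pi^{-1}(x)$.
\end{definition}

If $G$ is covered by countably many open bisections, then the continuity points of $\iota$ are dense in $\Gu$, and $E$ is the closure of their image. So in that case $E$ is the essential unit space of \cite{BGHL}, and $\cX(x)$ is as in \cite{Hum25}.

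\begin{lemma}\label{lem:E}
\begin{enumerate}[label=(\roman*)]
\item If $\mathcal K\subseteq\tiGu\setminus E$ is compact, then $\iota^{-1}(\mathcal K)$ is nowhere dense.
\item The set $E$ is closed and invariant, and $\pi(E)=\Gu$.
\item We have $E=\tiGu$ if and only if all compact open subsets of $G$ are regular open.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cover $\mathcal K$ by finitely many basic open sets whose preimages under $\iota$ have empty interior. These preimages have the form $(U_1\cap\dotsb\cap U_n)\setminus V$. They are locally closed, hence nowhere dense.

(ii) The complement of $E$ is open by definition. For a compact open bisection $U$, the map $\iota$ intertwines the homeomorphisms implemented by $U$ and $\tilde U$, so $E$ is invariant. By (i), $\pi^{-1}(W)$ meets $E$ for every non-empty compact open $W\subseteq\Gu$. Thus the closed set $\pi(E)$ is dense.

(iii) A unit outside $E$ has a basic neighbourhood whose preimage $O\setminus V$, with $O$ open and $V$ compact open, is non-empty and has empty interior. Then $O\subseteq\overline V$ and $O\not\subseteq V$, so $V$ is not regular open. Conversely, if a compact open set $V$ is not regular open, choose a compact open bisection $U\subseteq\overline V$ with $U\not\subseteq V$. The source of $\tilde U\setminus\tilde V$ is a non-empty open set whose preimage $s(U\setminus V)$ has empty interior, so it is disjoint from $E$.
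\end{proof}

For a group $\Gamma$, let $\Sub(\Gamma)\subseteq\{0,1\}^\Gamma$ be the compact space of subgroups, with the conjugation action. For $T\subseteq\Gamma$, put $O_T=\{X\in\Sub(\Gamma):T\subseteq X\}$ and write $O_g=O_{\{g\}}$. The set $O_T$ is clopen if $\langle T\rangle$ is finitely generated. If $U$ is a compact open bisection containing $g\in G_x^x$, then $X\in\cX(x)$ lies in $\tilde U$ if and only if $g\in X$. It follows that $\cX(x)$ is a non-empty closed invariant subspace of $\Sub(G_x^x)$.

\subsection{Annihilators of permutation modules}

For $\cY\subseteq\Sub(\Gamma)$ and a ring $R$, define the left ideal
\[
I_R(\cY)=\Big\{a\in R\Gamma:\sum_{h\in gX}a(h)=0\text{ for all }g\in\Gamma,\ X\in\cY\Big\}.
\]
If $\cY$ is invariant and $R$ is unital, this is the annihilator of $\bigoplus_{X\in\cY}R[\Gamma/X]$. For a subgroup $\Lambda$, the intersection $I_R(\cY)\cap R\Lambda$ is the analogous left ideal for $\Lambda$ and the subgroups $X\cap\Lambda$.

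\begin{lemma}\label{lem:I}
\begin{enumerate}[label=(\roman*)]
\item For $a\in R\Gamma$, the set $\{X:a\in I_R(\{X\})\}$ is clopen.
\item If a subgroup $\Lambda$ contains all members of $\cY$, then $I_R(\cY)\neq\{0\}$ if and only if $I_R(\cY)\cap R\Lambda\neq\{0\}$.
\item We have $I_R(\cY)\neq\{0\}$ if and only if $I_{R_p}(\cY)\neq\{0\}$ for some $p\in\ord(R)$ which is zero or prime.
\item If $I_\Qz(\cY)\neq\{0\}$, then $I_{\Fz_p}(\cY)\neq\{0\}$ for all primes $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (i) depends only on the intersection of $X$ with the finite set $\supp(a)^{-1}\supp(a)$. For (ii), restrict $a$ to a left coset of $\Lambda$ and translate.

For (iii), let $0\neq a\in I_R(\cY)$. If $a$ has infinite additive order, apply to its coefficients an additive map $R\to\Qz$ which does not kill all of them. Otherwise some integer multiple of $a$ has prime order $p$, and we apply a suitable $\Fz_p$-linear functional to the coefficients of that multiple. Conversely, multiply a solution over $\Zz$ or $\Fz_p$ by an element of $R$ of the corresponding order. For (iv), reduce a solution with coprime integer coefficients.
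\end{proof}

The next result is essentially contained in \cite{Hum25}. We include a proof which needs no countability assumption.

\begin{proposition}\label{prop:fibre}
Let $x\in\Gu$ and $a\in R[G_x^x]$, and let $f\in RG$ satisfy $f|_{G_x}=a$. Then $a\in I_R(\cX(x))$ if and only if $f|_{s^{-1}(W)}$ is singular for some compact open neighbourhood $W$ of $x$. Moreover, $J_R\neq\{0\}$ if and only if $I_R(\cX(x))\neq\{0\}$ for some $x$.
\end{proposition}

\begin{proof}
For any $f\in RG$, let $\cU_f\subseteq\tiGu$ be the source of the support of $\tilde f$. It is compact open, and $\iota^{-1}(\cU_f)=s(\osupp(f))$. By Lemma~\ref{lem:E}(i) and the definition of $E$, the function $f$ is singular if and only if $\cU_f\cap E=\emptyset$. Restricting $f$ to $s^{-1}(W)$ replaces $\cU_f$ by $\cU_f\cap\pi^{-1}(W)$. As $\pi(\cU_f\cap E)$ is compact, some such restriction is singular if and only if $\cU_f\cap\cX(x)=\emptyset$. For $f$ as in the statement, this says that $a\in I_R(\cX(x))$.

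Every $a$ is the restriction of some $f$, so $I_R(\cX(x))\neq\{0\}$ implies $J_R\neq\{0\}$. Conversely, suppose that $f\in J_R$ and $f(g_0)\neq0$, and put $x=s(g_0)$. The function $a(g)=f(g_0g)$ on $G_x^x$ is non-zero and finitely supported. For $X\in\cX(x)$, its sum over $gX$ is $\tilde f(g_0gX)=0$.
\end{proof}

\section{Thin invariant random subgroups}\label{s:thin}

\begin{definition}
A positive Radon measure $\mu$ on $\Sub(\Gamma)$ is \emph{thin} if $\mu(O_H)\le1/|H|$ for every finitely generated subgroup $H$, where $1/\infty=0$.
\end{definition}

A thin measure has total mass at most $1$, and every subgroup in its support is locally finite.

We need three lemmas. The first is a permutation version of Dietzmann's lemma, which is the case $Z=\{1\}$; compare Trofimov's work on bounded automorphisms of graphs \cite{Tro}.

\begin{lemma}\label{lem:dietz}
Let a group $P$ be generated by a conjugation-invariant set $S$ such that, for some $e\geq1$, we have $y^e=1$ for all $y\in S$. If $S$ meets only finitely many left cosets of a subgroup $Z$, then $[P:Z]<\infty$.
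\end{lemma}

\begin{proof}
Let $o$ be the base point of $P/Z$. For $h\in P$, the set $Sho=hSo$ is finite. Hence the set $B_n$ of points $y_1\dotsm y_jo$, with $j\le n$ and $y_i\in S$, is finite. The union of the $B_n$ is $P/Z$. The elements of $S$ induce only finitely many maps $B_e\to B_{e+1}$, say $m$.

In a word $y_1\dotsm y_n$ with $n>(e-1)m$, some $e$ letters induce the same map on $B_e$. Using $yy'=(yy'y^{-1})y$, we move these letters to the right end of the word. This changes neither these letters nor the length. If $y$ is one of them, their product sends $o$ to $y^eo=o$. Thus $y_1\dotsm y_no\in B_{n-e}$, and so $P/Z=B_{(e-1)m}$.
\end{proof}

The second lemma converts thinness into commutation.

\begin{lemma}\label{lem:key}
Let $\mu$ be thin, let $(g_i)_{i\in I}$ be a family in $\Gamma$, and let $\mfq$ be an ultrafilter on $I$. Let $f$ be the weak limit of $1_{O_{g_i}}$ in $L^2(\mu)$ along $\mfq$, and let $Z$ be the subgroup of those $y\in\Gamma$ for which $i\mapsto g_iyg_i^{-1}$ is constant on some member of $\mfq$. If $\eta>0$ and $H$ is a finitely generated subgroup with $\mu(O_H\cap\{f\geq\eta\})>0$, then $[H:H\cap Z]\le2/\eta$.
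\end{lemma}

\begin{proof}
For finitely generated $M$, put $w(M)=\mu(O_M\cap\{f\geq\eta\})$. If $w(M)>0$, then $M$ is finite and $|M|w(M)\le1$. So the supremum $\kappa$ of $|M|w(M)$ over the finite subgroups $M\supseteq H$ lies in $(0,1]$. Choose such an $M$ with $|M|w(M)>2\kappa/3$, and put $M_i=\langle M,g_i\rangle$. Then
\[
\lim_{\mfq}w(M_i)=\int_{O_M\cap\{f\geq\eta\}}f\,d\mu\geq\eta\,w(M).
\]
Hence $w(M_i)\geq\frac34\eta\,w(M)$ for $\mfq$-almost all $i$. For these $i$, the group $M_i$ is finite and
\[
|M_i|\le\frac{\kappa}{w(M_i)}<\frac{2}{\eta}\,|M|.
\]
It follows that $M\cap g_i^{-1}Mg_i$ has index at most $2/\eta$ in $M$. Conjugation by $g_i$ maps this subgroup into $M$. Since $M$ is finite, both the subgroup and the map are constant on a member of $\mfq$. Therefore $[M:M\cap Z]\le2/\eta$, and the same bound holds for $H\subseteq M$.
\end{proof}

\begin{lemma}\label{lem:fd}
Let $\mu$ be thin and invariant. Suppose that $\Gamma$ is generated by finitely many elements $g$ with $\mu(O_g)>0$. Then every finite-dimensional unitary representation $\phi$ of $\Gamma$ has finite image. In particular, no infinite quotient of $\Gamma$ is virtually abelian.
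\end{lemma}

\begin{proof}
The generators have finite order. By Lemma~\ref{lem:dietz}, it suffices to show that the conjugacy class of each generator $g$ has finite image. Otherwise there are conjugates $y_1,y_2,\dotsc$ of $g$ such that the $\phi(y_j)$ are distinct and converge. Put $\delta=\mu(O_g)$. By the Cauchy--Schwarz inequality, among infinitely many sets of measure $\delta$ there are two whose intersection has measure at least $\delta^2/2$. So there are arbitrarily large $i<j$ with $|\langle y_i,y_j\rangle|\le2/\delta^2$. The corresponding unitaries $\phi(y_i^{-1}y_j)$ are non-trivial, have bounded order, and tend to $1$. This is impossible.

An infinite, finitely generated, virtually abelian group has a finite-dimensional unitary representation with infinite image, induced from a character. This gives the last claim.
\end{proof}

We will use the standard characterisation of weak mixing: a unitary representation has no non-zero finite-dimensional subrepresentation if and only if $0$ lies in the weak operator closure of its image (see \cite{BR}).

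\begin{theorem}\label{thm:thin}
Let $\Gamma$ be a group and $\mu$ a thin invariant measure on $\Sub(\Gamma)$. Then every subgroup in the support of $\mu$ is contained in the locally finite radical of $\Gamma$.
\end{theorem}

\begin{proof}
The set $\{g:\mu(O_g)>0\}$ is invariant under conjugation and contains every subgroup in the support. So it suffices to show that any finite subset of it generates a finite group $\Lambda$. Pushing $\mu$ forward under $X\mapsto X\cap\Lambda$, we may assume that $\Gamma=\Lambda$.

Suppose that $\Gamma$ is infinite. Being finitely generated, it has a just infinite quotient $\bar\Gamma$, i.e., an infinite quotient in which all non-trivial normal subgroups have finite index. Bars will denote images in $\bar\Gamma$. By Lemma~\ref{lem:fd}, $\bar\Gamma$ is not virtually abelian. Fix one of the generators $g$ with $\bar g\neq1$. Put $\delta=\mu(O_g)$ and $g_h=hgh^{-1}$.

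\emph{Step 1: Generic conjugates.} Let $\sigma$ be the representation of $\Gamma$ on $L^2(\mu)$, so that $\sigma(h)1_{O_g}=1_{O_{g_h}}$. Let $\cH_c$ be the closed span of its finite-dimensional subrepresentations, and let $f_0$ be the projection of $1_{O_g}$ to $\cH_c$. As $\cH_c$ contains the constants, $\|f_0\|\geq\delta$. By Lemma~\ref{lem:fd}, vectors fixed by subgroups of finite index are dense in $\cH_c$. Hence there is a normal subgroup $\Gamma_0$ of finite index with $\|\sigma(h)f_0-f_0\|\le\|f_0\|/2$ for all $h\in\Gamma_0$. In particular,
\begin{equation}\label{e:corr}
\operatorname{Re}\langle\sigma(k)f_0,\sigma(h)f_0\rangle\geq\delta^2/2\qquad(h,k\in\Gamma_0).
\end{equation}
Consider the representation of $\Gamma_0$ on $\cH_c^\perp\oplus\bigoplus_\Delta\ell^2(\Gamma_0/\Delta)$, where $\Delta$ runs through the subgroups of infinite index in $\Gamma_0$. It has no non-zero finite-dimensional subrepresentation. So it tends weakly to $0$ along some ultrafilter $\mfq$ on $\Gamma_0$. This has two consequences. First,
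\begin{equation}\label{e:coset}
\text{no left coset of a subgroup of infinite index in $\Gamma_0$ belongs to $\mfq$.}
\end{equation}
Secondly, the weak limit $f$ of $1_{O_{g_h}}$ along $\mfq$ is also the weak limit of $\sigma(h)f_0$. Thus $f\in\cH_c$ and $0\le f\le1$. Put $S=\{g_k:k\in\Gamma_0\}$ and $\eta=\delta^2/4$. By \eqref{e:corr}, we have $\int_{O_y}f\,d\mu\geq2\eta$ for $y\in S$. Therefore
\begin{equation}\label{e:mass}
\mu(O_y\cap\{f\geq\eta\})\geq\eta\qquad(y\in S).
\end{equation}

\emph{Step 2: A subgroup of finite index.} Let $Z$ be the subgroup attached to $(g_h)_{h\in\Gamma_0}$ and $\mfq$ in Lemma~\ref{lem:key}. Suppose that $y_1,\dotsc,y_m\in S$ lie in distinct left cosets of $Z$. Summing \eqref{e:mass} over the $y_j$, we find $T\subseteq\{y_1,\dotsc,y_m\}$ with $|T|\geq m\eta$ and $\mu(O_T\cap\{f\geq\eta\})>0$. Lemma~\ref{lem:key}, applied to $\langle T\rangle$, gives $|T|\le2/\eta$. So $S$ meets at most $2/\eta^2$ left cosets of $Z$.

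Since $\Gamma_0$ is normal, $S$ is invariant under conjugation by $g$ and by $\Gamma_0$, hence by $P=\langle S\rangle$. Lemma~\ref{lem:dietz} yields
\begin{equation}\label{e:index}
[P:P\cap Z]<\infty.
\end{equation}

\emph{Step 3: A finitely generated subgroup of $\bar P$.} This is a standard argument for just infinite groups (compare \cite{Wil}). The group $\bar P$ is infinite, for otherwise $\bar g$ would have a finite conjugacy class, and hence a finite normal closure by Lemma~\ref{lem:dietz}. Thus $\bar P\cap\bar\Gamma_0$ is a non-trivial normal subgroup of $\bar\Gamma_0$, and it has finitely many conjugates in $\bar\Gamma$. Let $Q$ be minimal among the non-trivial intersections of these conjugates. After conjugating, we have $Q\subseteq\bar P$.

The conjugates of $Q$ are normal in $\bar\Gamma_0$. Distinct ones intersect trivially and so commute. Their product $M$ is normal in $\bar\Gamma$, hence has finite index and is finitely generated. The centre of $M$ is trivial, since otherwise it would have finite index in $\bar\Gamma$. It follows that $M$ is the direct product of the conjugates of $Q$. Consequently, $Q$ is finitely generated and not virtually abelian.

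\emph{Step 4: The contradiction.} By \eqref{e:index}, the image of $Z$ contains a subgroup $Q_0$ of finite index in $Q$. As $Q$ is finitely generated, we may take $Q_0$ to be characteristic in $Q$. Then the centraliser $C$ of $Q_0$ in $\bar\Gamma$ is normalised by $\bar\Gamma_0$. So $\Gamma_0$ acts by conjugation on the set $\bar\Gamma/C$ of left cosets.

Lift a finite generating set of $Q_0$ to $Z$. By definition of $Z$, there is $B\in\mfq$ such that all $g_h$ with $h\in B$ conjugate these lifts in the same way. Hence the coset $\bar g_hC$ does not depend on $h\in B$. In other words, $B$ is contained in a left coset of the stabiliser of $\bar gC$ in $\Gamma_0$. By \eqref{e:coset}, this stabiliser has finite index. So $\bar S$ meets only finitely many left cosets of $C$, and Lemma~\ref{lem:dietz} gives $[\bar P:\bar P\cap C]<\infty$. But then the abelian group $Q_0\cap C$ has finite index in $Q$, contradicting Step~3.
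\end{proof}

\section{Vanishing criteria for groupoids with amenable isotropy}\label{s:amen}

\subsection{Permutation modules of amenable groups}

The following result describes the annihilator up to an essential extension, and not only its vanishing.

\begin{theorem}\label{thm:group}
Let $\Gamma$ be an amenable group, $\Kz$ a field, and $\cX\subseteq\Sub(\Gamma)$ a closed invariant set. Let $\cX_\lf$ consist of the members of $\cX$ contained in the locally finite radical of $\Gamma$. For every non-zero $a\in I_\Kz(\cX_\lf)$, there is $b\in\Kz\Gamma$ with $0\neq ba\in I_\Kz(\cX)$. In particular, $I_\Kz(\cX)=\{0\}$ if and only if $I_\Kz(\cX_\lf)=\{0\}$.
\end{theorem}

\begin{proof}
Choose a universal net of non-empty finite sets $\Phi\subseteq\Gamma$ with $|\Phi g\,\triangle\,\Phi|/|\Phi|\to0$ for all $g$. For $U\subseteq\cX$, let $V_\Phi(U)\subseteq\Kz^\Phi$ be spanned by the functions $1_{gX\cap\Phi}$ with $g\in\Gamma$ and $X\in U$. Its dimension is the codimension of $I_\Kz(U)\cap\Kz\Phi$ in $\Kz\Phi$. Put
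\[
d(U)=\lim_\Phi\frac{\dim V_\Phi(U)}{|\Phi|}.
\]
Then $d$ is increasing and $d(\emptyset)=0$. Since $V_\Phi(U\cup U')=V_\Phi(U)+V_\Phi(U')$ and $V_\Phi(U\cap U')\subseteq V_\Phi(U)\cap V_\Phi(U')$, we have
\begin{equation}\label{e:sub}
d(U\cup U')+d(U\cap U')\le d(U)+d(U').
\end{equation}
Moreover, $d$ is invariant under conjugation, because $\dim V_\Phi(gUg^{-1})=\dim V_{\Phi g}(U)$ differs from $\dim V_\Phi(U)$ by at most $|\Phi g\,\triangle\,\Phi|$.

Let $H$ be a finitely generated subgroup and $A\subseteq H$ a non-empty finite set. The functions in $V_\Phi(\cX\cap O_H)$ are constant on left cosets of $H$, and at most $|\Phi A|/|A|$ of these cosets meet $\Phi$. As $|\Phi A|/|\Phi|\to1$ and $A$ is arbitrary,
\begin{equation}\label{e:thin}
d(\cX\cap O_H)\le1/|H|.
\end{equation}

Let $\mathcal M$ be the set of positive Radon measures $\mu$ on $\cX$ such that $\mu(\cX)=d(\cX)$ and $\mu(U)\le d(U)$ for all clopen $U\subseteq\cX$. We claim that $\mathcal M\neq\emptyset$. Given a partition of $\cX$ into non-empty clopen sets $W_1,\dotsc,W_n$, put $Y_i=W_1\cup\dotsb\cup W_i$ and $Y_0=\emptyset$. Place the mass $m_i=d(Y_i)-d(Y_{i-1})$ at a point of $W_i$. The total mass is $d(\cX)$. If $U$ is a union of members of the partition and $W_i\subseteq U$, then \eqref{e:sub} gives
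\[
m_i\le d(U\cap Y_i)-d(U\cap Y_{i-1}).
\]
Summing, we see that $U$ has mass at most $d(U)$. Any weak$^*$ cluster point of these measures, as the partition is refined, lies in $\mathcal M$.

The set $\mathcal M$ is compact, convex and invariant. By amenability, it contains an invariant measure $\mu$, which is thin by \eqref{e:thin}. Theorem~\ref{thm:thin} shows that $\mu$ is supported on $\cX_\lf$.

Now let $0\neq a\in I_\Kz(\cX_\lf)$. The set $U=\{X\in\cX:a\in I_\Kz(\{X\})\}$ is clopen and contains $\cX_\lf$. Hence
\[
d(\cX)=\mu(\cX)=\mu(U)\le d(U)\le d(\cX).
\]
Therefore $I_\Kz(\cX)\cap\Kz\Phi$ has codimension $o(|\Phi|)$ in $I_\Kz(U)\cap\Kz\Phi$. On the other hand, put $A=\supp(a)$. There are $(1-o(1))|\Phi|$ elements $g$ with $gA\subseteq\Phi$, and each $gA$ meets $g'A$ for at most $|A|^2$ elements $g'$. So $I_\Kz(U)\cap\Kz\Phi$ contains at least $(1-o(1))|\Phi|/|A|^2$ translates $ga$ with pairwise disjoint supports. Eventually their span meets $I_\Kz(\cX)$ non-trivially.
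\end{proof}

Recall that a subgroup is \emph{confined} if the trivial subgroup is not in the closure of its conjugacy class. Applying Theorem~\ref{thm:group} and Lemma~\ref{lem:I}(i) to that closure gives the following.

\begin{corollary}
Let $\Gamma$ be an amenable group with trivial locally finite radical, $H$ a subgroup and $\Kz$ a field. Then $\Kz[\Gamma/H]$ is a faithful $\Kz\Gamma$-module if and only if $H$ is not confined.
\end{corollary}

Inside a locally finite group, different characteristics can be compared by lifting idempotents.

\begin{lemma}\label{lem:good}
Let $L\subseteq\Gamma$ be a locally finite subgroup, and let $\cY\subseteq\Sub(L)$ be invariant under $L$, with $I_\Qz(\cY)=\{0\}$. Then $I_{\Fz_p}(\cY)\cap\Fz_pL$ is a nil ideal of $\Fz_pL$. If $L$ has no element of order $p$, then $I_{\Fz_p}(\cY)=\{0\}$.
\end{lemma}

\begin{proof}
For a finite subgroup $\Lambda\subseteq L$, the ideal $I_{\Fz_p}(\cY)\cap\Fz_p\Lambda$ is the common annihilator of the modules $\Fz_p[\Lambda/(X\cap\Lambda)]$, $X\in\cY$. If it contains an element which is not nilpotent, then a power of that element is a non-zero idempotent. Lift it to an idempotent $e$ in the group ring of $\Lambda$ over the $p$-adic integers $\Zz_p$. On each $\Zz_p[\Lambda/(X\cap\Lambda)]$, the element $e$ acts as an idempotent which vanishes modulo $p$, hence as zero. Thus $I_{\Zz_p}(\cY)\neq\{0\}$, contradicting Lemma~\ref{lem:I}(iii).

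If $L$ has no element of order $p$, then every $\Fz_p\Lambda$ is semisimple, so the nil ideal is zero. Now apply Lemma~\ref{lem:I}(ii).
\end{proof}

\subsection{Singular ideals}

\begin{theorem}\label{thm:main}
Let $G$ be an ample groupoid such that, for every unit $x$, the members of $\cX(x)$ generate an amenable group. For every ring $R$, we have $J_R\neq\{0\}$ if and only if $G$ satisfies $(\cF_p)$ for some $p\in\ord(R)$ which is zero or prime. In particular, $(\cS_p)$ and $(\cF_p)$ are equivalent for all such $p$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:fibre} and Lemma~\ref{lem:I}(iii), it suffices to treat $R=R_p$. Fix $x$, and let $N$ be generated by the members of $\cX(x)$. As $N$ is normal in $G_x^x$, its locally finite radical is $N\cap L_x$. Theorem~\ref{thm:group} for $N$, together with Lemma~\ref{lem:I}(ii), gives
\begin{equation}\label{e:reduce}
I_{R_p}(\cX(x))\neq\{0\}\quad\Longleftrightarrow\quad I_{R_p}(\cX_\lf(x))\neq\{0\}.
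\end{equation}
By Lemma~\ref{lem:I}(ii) again, the right-hand side holds if and only if $I_{R_p}(\cX_\lf(x))\cap R_p\Lambda\neq\{0\}$ for some finite subgroup $\Lambda\subseteq L_x$. This intersection is the orthogonal complement of the span in $(\cF_p)$. Proposition~\ref{prop:fibre} now proves the first claim. The second follows since $(\cS_p)$ is equivalent to $J_{R_p}\neq\{0\}$ by \cite[Theorem~A]{BGHL}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $G$ be as in Theorem~\ref{thm:main}, and let $\Kz$ be a field of characteristic $p>0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that no $\Fz_pL_x$ has a non-zero nil ideal, for instance that no $L_x$ has an element of order $p$. Then $J_\Kz=\{0\}$ if and only if $J_\Cz=\{0\}$, and $\Kz G$ is simple if and only if $\Cz G$ is simple.
\item Suppose that every $L_x$ is a $p$-group. Then $J_\Kz=\{0\}$ if and only if all compact open subsets of $G$ are regular open. If every $L_x$ is trivial, the same holds with any non-zero ring in place of $\Kz$.
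\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemmas~\ref{lem:I} and~\ref{lem:good}, we have $I_{\Fz_p}(\cX_\lf(x))=\{0\}$ if and only if $I_\Qz(\cX_\lf(x))=\{0\}$. Combine this with \eqref{e:reduce}, Lemma~\ref{lem:I}(iii) and Proposition~\ref{prop:fibre}. The claim on simplicity follows from \cite[Theorem~A]{StSz}.

(ii) We use Lemma~\ref{lem:E}(iii). If $E=\tiGu$, then $\{x\}\in\cX(x)$ for all $x$, and $J_R=\{0\}$ for every $R$ by Proposition~\ref{prop:fibre}. Otherwise, as $E$ is closed and $\iota(\Gu)$ is dense, there is $x$ with $\{x\}\notin\cX(x)$. By compactness, some finite subgroup $\Lambda\subseteq L_x$ meets every member of $\cX_\lf(x)$ non-trivially. Every coset $g(X\cap\Lambda)$ then has cardinality divisible by $p$. So the span in $(\cF_p)$ consists of functions with sum zero, and $(\cF_p)$ holds. If $L_x$ is trivial, then $\cX_\lf(x)$ is empty and the condition holds in every characteristic.
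\end{proof}

\begin{questions}
We do not know the answers to the following.
\begin{enumerate}[label=(\Roman*)]
\item If a group has a thin invariant measure charging non-trivial subgroups, must it have a non-trivial normal subgroup which is a direct sum of finite simple groups?
\item Suppose that $G$ has amenable isotropy, fails $(\cS_0)$, and satisfies $(\cS_p)$ with $n$ bisections for a prime $p$. Is $p$ bounded by a polynomial in $n$?
\end{enumerate}
\end{questions}

\section{From the $C^*$-algebra to positive characteristic}\label{s:cstar}

For non-amenable isotropy, we use the Furstenberg boundary in place of a fixed point theorem, following the approach to $C^*$-simplicity in \cite{KK,Ken}. We need two facts about the Furstenberg boundary $\partial$ of a discrete group $\Gamma$ (see \cite{Fur,KK}). Every non-empty compact convex $\Gamma$-space receives a continuous equivariant map from $\partial$. The only continuous equivariant map $\partial\to\Prob(\partial)$ is $z\mapsto\delta_z$.

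\begin{theorem}\label{thm:cstar}
Let $G$ be an ample groupoid with $J=\{0\}$, and let $\Kz$ be a field whose characteristic is not the order of an element of an isotropy group. Then $J_\Kz=\{0\}$. If $G$ is also minimal and effective, then $\Kz G$ is simple.
\end{theorem}

\begin{proof}
Fix a unit $x$ and write $\Gamma=G_x^x$ and $\cX=\cX(x)$. By Proposition~\ref{prop:fibre} and \cite[Theorem~A]{StSz}, it suffices to prove that $I_\Kz(\cX)=\{0\}$.

Let $A$ be the quotient of the full crossed product $C(\cX)\rtimes\Gamma$ by the relations $u_g1_{O_g}=1_{O_g}$, where the $u_g$ are the canonical unitaries. Let $\Sigma$ be the set of states $\varphi$ on $A$ with $\varphi(u_g)=0$ for all $g\neq1$. It is compact, convex and invariant under conjugation by $\Gamma$. For $\varphi\in\Sigma$, let $\mu_\varphi$ be the induced probability measure on $\cX$.

\emph{Step 1: $\Sigma$ is non-empty.} Consider the homomorphism $\rho\colon C^*_r(G)\to C^*_r(\tiG|_E)$ obtained by restricting $\tilde f$. If $\rho(f)=0$, then for every $\varepsilon>0$ the source of the compact set $\{|\tilde f|\geq\varepsilon\}$ is disjoint from $E$. By Lemma~\ref{lem:E}(i), the set $s(\osupp(f))$ is meagre, so $f\in J$. Thus $\rho$ is injective, and the state $f\mapsto f(x)$ extends to a state on $C^*_r(\tiG|_E)$.

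In the GNS representation of this extension, let $\cH_x$ be the intersection of the ranges of the projections $\rho(1_W)$, where $W\subseteq\Gu$ runs through the compact open neighbourhoods of $x$. It contains the cyclic vector $\xi$. The algebra $C_0(E)$ preserves $\cH_x$ and acts on it through a unital representation of $C(\cX)$, because $\pi$ is proper.

For $g\in\Gamma$, choose a compact open bisection $U$ containing $g$. Then $\rho(1_U)$ restricts to a unitary $u_g$ on $\cH_x$. It depends only on $g$, since any two choices of $U$ agree over a neighbourhood of $x$. This gives a covariant representation of $(C(\cX),\Gamma)$. The compact open set of units $\tilde U\cap E$ meets $\cX$ in $\cX\cap O_g$, and $\rho(1_U)1_{\tilde U\cap E}=1_{\tilde U\cap E}$. Hence the relations defining $A$ hold. Finally, $\langle u_g\xi,\xi\rangle=1_U(x)=0$ for $g\neq1$. So $\xi$ defines an element of $\Sigma$.

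\emph{Step 2: Every $\mu_\varphi$ is thin.} Let $H$ be a finitely generated subgroup and $T\subseteq H$ a non-empty finite set. Put $m=|T|^{-1}\sum_{h\in T}u_h$. Then $m1_{O_H}=1_{O_H}$, so $1_{O_H}=m1_{O_H}m^*\le mm^*$. Therefore $\mu_\varphi(O_H)\le\varphi(mm^*)=1/|T|$.

\emph{Step 3: Some $\mu_\varphi$ is supported in a locally finite group.} Consider the compact $\Gamma$-space
\[
Y=\{(X,\nu)\in\cX\times\Prob(\partial):\nu\text{ is $X$-invariant}\}.
\]
By Step~2, the subgroups in the support of $\mu_\varphi$ are locally finite, hence amenable. So $\mu_\varphi$ lifts to a probability measure $\hat\mu$ on $Y$. The set of all such pairs $(\varphi,\hat\mu)$ is a non-empty compact convex $\Gamma$-space. Let $z\mapsto(\varphi_z,\hat\mu_z)$ be a continuous equivariant map from $\partial$ into it.

The map $z\mapsto\int\nu\,d\hat\mu_z(X,\nu)$ is continuous and equivariant, so its value at $z$ is $\delta_z$. It follows that $\nu=\delta_z$ on the support of $\hat\mu_z$. Fix $z$, and put $\varphi=\varphi_z$. Every subgroup in the support of $\mu_\varphi$ is contained in the stabiliser $\Gamma_z$, and $\mu_\varphi$ is $\Gamma_z$-invariant. By Theorem~\ref{thm:thin}, the measure $\mu_\varphi$ is supported on $\cY=\cX\cap\Sub(L)$, where $L$ is the locally finite radical of $\Gamma_z$.

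\emph{Step 4: Conclusion.} Let $a\in I_\Qz(\cY)$, viewed in $A$, and put $U=\{X\in\cX:a\in I_\Qz(\{X\})\}$. Partition $U$ into clopen sets $W$ on which $X\cap\supp(a)^{-1}\supp(a)$ is constant. If $g,h\in\supp(a)$ and $gX=hX$ for $X\in W$, then $u_g1_W=u_h1_W$. Hence $a1_W=0$ for every $W$, and $a1_U=0$. Since $\mu_\varphi(U)=1$, we obtain
\[
\sum_g|a(g)|^2=\varphi(a^*a)=\varphi(1_Ua^*a1_U)=0.
\]
Thus $I_\Qz(\cY)=\{0\}$. Lemmas~\ref{lem:good} and~\ref{lem:I}(iii) give $I_\Kz(\cX)\subseteq I_\Kz(\cY)=\{0\}$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Groupoids from permutation groups}

We use a self-similar action over an infinite alphabet, as in \cite[\S~6]{StSz}.

\begin{lemma}\label{lem:realise}
Let a countable group $\Gamma$ act faithfully on a non-empty countable set $\Omega$. There is a second countable, minimal, effective ample groupoid $G$ with the following properties. Every isotropy group is trivial or isomorphic to $\Zz$ or $\Gamma$. For every field $\Kz$, the algebra $\Kz G$ is simple if and only if $\Kz[\Omega]$ is a faithful $\Kz\Gamma$-module.
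\end{lemma}

\begin{proof}
Let $Y$ be the set of finite and infinite words over $\Omega\times\Nz$, and let $D(u)$ be the set of words beginning with the finite word $u$. The sets $D(u)$ and their complements generate a Cantor topology on $Y$. The group $\Gamma$ fixes the empty word $\varnothing$, and acts on other words through the $\Omega$-coordinate of the first letter. The maps
\[
u\gamma v^*\colon D(v)\to D(u),\qquad vw\mapsto u\gamma(w),
\]
together with the empty map, form an inverse semigroup. Its groupoid of germs $G$ is second countable, ample and effective. It is minimal because every non-empty open set contains some $D(u)$. We compute the ideals $I_\Kz(\cX(x))$ using Proposition~\ref{prop:fibre}.

At an infinite word $x$, every germ comes from a map $uv^*$, and $|u|-|v|$ embeds $G_x^x$ into $\Zz$. Finitely many distinct germs at $x$ can be represented by maps $u_jv^*$ with a common $v$. These differ at every finite word in $D(v)$, and finite words are dense, so they define disjoint bisections. Hence $I_\Kz(\cX(x))=\{0\}$.

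Every finite word lies in the orbit of $\varnothing$, so it remains to consider $x=\varnothing$. The germs of $\gamma,\gamma'\in\Gamma$ at a word beginning with $(\omega,n)$ agree if and only if $\gamma\omega=\gamma'\omega$. For each $\omega$, every neighbourhood of $\varnothing$ contains $D((\omega,n))$ for large $n$. As the action is faithful, $G_x^x=\Gamma$.

Let $U_\gamma$ be the bisection of all germs of $\gamma$, and for $a\in\Kz\Gamma$ put $f=\sum_\gamma a(\gamma)1_{U_\gamma}$. On the part of $U_\gamma$ over $D((\omega,n))$, the function $f$ is constant, equal to the coefficient of $\gamma\omega$ in $a\omega$. So the restriction of $f$ to a neighbourhood of $\varnothing$ is singular if and only if $a$ annihilates $\Kz[\Omega]$. Thus $I_\Kz(\cX(\varnothing))$ is the annihilator of $\Kz[\Omega]$. Now apply Proposition~\ref{prop:fibre} and \cite[Theorem~A]{StSz}.
\end{proof}

\subsection{Infinite limit subgroups}

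\begin{example}\label{ex:lamp}
Let $p$ be prime, $V=\bigoplus_\Zz\Fz_p$ and $\Gamma=V\rtimes\Zz$. Let $\cX$ consist of the kernels of the characters of $V$. This is a closed invariant set of infinite subgroups. The locally finite radical of $\Gamma$ is $V$, and its FC-centre is trivial.

Every character $\chi$ of $V$ occurs in $\Cz[V/\ker\chi]$, so $I_\Cz(\cX)=\{0\}$. By Lemma~\ref{lem:good}, we have $I_\Kz(\cX)=\{0\}$ in every characteristic other than $p$. In characteristic $p$, the sum of the elements of a subgroup of order $p^2$ lies in $I_\Kz(\cX)$. Apply Lemma~\ref{lem:realise} to $\coprod_n\Gamma/X_n$, where $(X_n)$ is dense in $\cX$. We obtain a groupoid with amenable isotropy whose Steinberg algebra is simple exactly in characteristics other than $p$. So the torsion hypothesis in Corollary~\ref{cor:B}(I) is needed, even when no isotropy group has a non-trivial finite normal subgroup.

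The example also shows that Theorem~\ref{thm:group} fails if $\cX_\lf$ is replaced by the finite members of $\cX$. The same is true for weak containment: inducing from $V$ gives $\lambda_\Gamma\prec\bigoplus_{X\in\cX}\lambda_{\Gamma/X}$, although $\cX$ has no finite member. Thus \cite[Corollary~B]{Hum26} does not hold as stated in the version of 3 December 2026.
\end{example}

\subsection{Torsion-free isotropy}

\begin{proposition}\label{prop:free}
For every prime $p$, there is an action of a finitely generated free group $\Gamma_p$ on a countable set $\Omega_p$ such that $\Kz[\Omega_p]$ is a faithful $\Kz\Gamma_p$-module if and only if the characteristic of $\Kz$ is not $p$.
\end{proposition}

\begin{proof}
Put $A=\{1,\dotsc,4p\}$. Let $W$ be the free product of groups of order two with generators $\tau_i$, $i\in A$. Its subgroup $\Gamma_p$ of words of even length is free.

Consider $4$-regular trees whose edges are labelled by $p$-element subsets of $A$, in such a way that the labels at each vertex partition $A$. The group $W$ acts on the vertices of such a tree: $\tau_i$ moves a vertex along the edge whose label contains $i$. Every finite sequence $B_1,\dotsc,B_\ell$ of $p$-element sets with $B_j\cap B_{j+1}=\emptyset$ labels a geodesic in some such tree, since we can complete the labels at each vertex to a partition and continue outwards. Choose one tree for each sequence, and let $\Omega_p$ be the disjoint union of their vertex sets.

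The element $\sum_i\tau_i$ sends each vertex to $p$ times the sum of its neighbours. So in characteristic $p$, the non-zero element $\tau_1\sum_i\tau_i$ of $\Kz\Gamma_p$ annihilates $\Kz[\Omega_p]$.

Now suppose that $p\neq0$ in $\Kz$, and that $0\neq a\in\Kz W$ annihilates $\Kz[\Omega_p]$. Let $\tau_{i_\ell}\dotsm\tau_{i_1}$ be a reduced word of maximal length in the support of $a$. Clearly $\ell\geq1$. As $4p\geq2p+3$, we can successively choose sets $A_j\subseteq A$ of size $p+1$ which contain $i_j$ and avoid $A_{j-1}\cup\{i_{j+1}\}$ (omitting undefined terms).

Take any $p$-element subsets $B_j\subseteq A_j$, and a geodesic $v_0,\dotsc,v_\ell$ labelled by them. The words of length at most $\ell$ sending $v_0$ to $v_\ell$ are exactly the words $\tau_{k_\ell}\dotsm\tau_{k_1}$ with $k_j\in B_j$, and all of these are reduced. Considering the coefficient of $v_\ell$ in $av_0$, we obtain
\[
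\sum_{k_1\in B_1,\dotsc,k_\ell\in B_\ell}a(\tau_{k_\ell}\dotsm\tau_{k_1})=0.
\]
For fixed $j$, the functions $1_{B_j}$ span $\Kz^{A_j}$, because their sum is $p\cdot1_{A_j}$ and $1_{\{k\}}=1_{A_j}-1_{A_j\setminus\{k\}}$. Hence their tensor products span $\Kz^{A_1\times\dotsb\times A_\ell}$. It follows that $a(\tau_{i_\ell}\dotsm\tau_{i_1})=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sharp}
For every set $\cP$ of primes, there is a second countable, minimal, effective ample groupoid $G$ with torsion-free isotropy groups such that $\Kz G$ is simple if and only if the characteristic of $\Kz$ is not in $\cP$.
\end{theorem}

\begin{proof}
Let $\Gamma=\bigoplus_{p\in\cP}\Gamma_p$, a countable torsion-free group. Choose a base point in each $\Omega_p$, and let $\Omega\subseteq\prod_{p\in\cP}\Omega_p$ consist of the families which equal the base point in all but finitely many coordinates. For finite $\cP_0\subseteq\cP$, the restriction of $\Kz[\Omega]$ to $\prod_{p\in\cP_0}\Gamma_p$ is a direct sum of copies of $\bigotimes_{p\in\cP_0}\Kz[\Omega_p]$. Over a field, this tensor product is faithful if and only if each factor is faithful. So, by Proposition~\ref{prop:free}, $\Kz[\Omega]$ is a faithful $\Kz\Gamma$-module exactly when the characteristic of $\Kz$ is not in $\cP$. Taking $\Kz=\Qz$ shows that $\Gamma$ acts faithfully on $\Omega$. Now apply Lemma~\ref{lem:realise}.
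\end{proof}

\end{document}
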